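\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{{\boldsymbol{H}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norme}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Almost Spectral Hessian Equations]{A Short Proof of the Estimates and Existence Theorems\\ for Almost Spectral Hessian Equations}
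\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Delloque's $\cC^2$ estimate and existence theorems for non-spectral elliptic Hessian equations on compact Riemannian manifolds. One application of the maximum principle bounds the solution and its gradient together, and a second bounds the Hessian without any case distinction. We take the second-order part of the almost spectral hypothesis in the form used by Delloque's proof, since an example shows that the estimate is false under the printed form.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Motivations.}} Caffarelli, Nirenberg and Spruck \cite{CNS} founded the theory of the equations $f(\lambda(\nabla^2u+B))=h$, in which a concave symmetric function $f$ is applied to the eigenvalues of the Hessian. On closed Riemannian manifolds these \textit{spectral} equations were treated by Li \cite{Li} and Urbas \cite{Urbas}, then by Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz} under a sub-solution hypothesis. Some equations of K\"ahler geometry, such as that of Fang and Ma \cite{FM}, depend on more than the eigenvalues. With these in view, Delloque \cite{D} introduced \textit{almost spectral} equations and gave a $\cC^2$ estimate and two existence theorems for them.

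The proof in \cite{D} has four stages: an $L^1$ bound from a Green function, a $\cC^0$ bound from the Alexandroff--Bakelman--Pucci principle, a gradient bound, and a Hessian bound with a case distinction. We replace the first three by a single bound on $|\nabla\log(1-u)|$, where $\max u=0$. This adapts Yau's gradient estimate for positive harmonic functions \cite{Yau}. It needs no sub-solution, and unlike the gradient bounds of \cite{Guan2,D} it does not presuppose a bound on the oscillation. As in those papers, we use ellipticity in the direction of the most negative eigenvalue.

For the Hessian we take an auxiliary function of the type used in \cite{CW,Guan,GJ}, with weights linear in $u$ and $|\nabla u|^2$. The third-order terms are removed by one infinitesimal rotation, chosen so that what remains is a perfect square. The two tools in this step have earlier sources. The rotation inequality (Lemma \ref{LEM:rotation}) is a coordinate-free version of the usual concavity inequality for spectral functions \cite{Gerhardt,Andrews}, and infinitesimal rotations already serve for second derivative estimates in \cite{CNS,Krylov}. The freedom to vary the null vector in a tensor maximum principle comes from Andrews \cite[Theorem 3.2]{Andrews}. No result of \cite{D} is used.

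\medskip
\paragraph{\textbf{Elliptic convex hypersurfaces.}} Throughout, $(X,g)$ is a closed connected Riemannian manifold of dimension $n$, and $\End_S(TX)$ is its bundle of symmetric endomorphisms, with $\scal{A}{A'}=\tr(AA')$ and the associated norm $|A|$. We write $A(y,z)=\scal{Ay}{z}$. Following \cite{D}, a \textit{family of elliptic convex hypersurfaces}, or simply a \textit{family}, is a smooth hypersurface $\bH\subset\End_S(TX)$, transverse to the fibres, such that each fibre $H_x$
\begin{enumerate}
\item is non-empty, closed and connected,
\item has a positive definite unit normal $\nu$,
\item has non-negative second fundamental form $-\scal{d\nu\,\cdot}{\cdot}$.
\end{enumerate}
By Lemma \ref{LEM:F}, $H_x$ bounds a closed convex set $H_x^+$, into which $\nu$ points, and a closed set $H_x^-$ on the other side. We study the equation
\begin{equation}\label{EQ:main}
\forall x\in X,\quad \nabla^2u(x)\in H_x .
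\end{equation}
A smooth function $\underline u$ is a \textit{$\cC$-sub-solution} if, for each $x$, the set of $A>0$ with $\nabla^2\underline u(x)+A\in H_x$ is bounded. For $\underline u=0$, the quantitative version with constants $\delta,R>0$ is
\begin{equation}\label{EQ:deltaR}
A>0\ \text{ and }\ A-\delta\Id\in H_x\quad\Longrightarrow\quad |A|\leq R .
\end{equation}

\medskip
\paragraph{\textbf{Main results.}} The three theorems below correspond to Theorems 1, 2 and 3 of \cite{D}. Almost spectral families are introduced in Definition \ref{DEF:as}.

\begin{theoremIntro}\label{THEI:1}
Let $\bH$ be almost spectral with constant $M$ and satisfy \eqref{EQ:deltaR}. Every smooth solution of \eqref{EQ:main} with $\max_Xu=0$ satisfies
$$
\norme{u}_{\cC^2}\leq C(X,g,\delta,R,M).
$$
\end{theoremIntro}

The constant in \cite{D} also depends on an auxiliary family of hyperplanes $\bH_0$, which we do not need. In the next theorem we drop two hypotheses of \cite{D}, almost spectrality and the sub-solution, because the remaining one forces the equation to be linear.

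\begin{theoremIntro}\label{THEI:2}
Let $\bH$ be a family such that $\int_Xh\,\Vol_g=0$ whenever $u,h$ are smooth functions with $\nabla^2u(x)-h(x)\Id\in H_x$ for all $x$. Then each $H_x$ is an affine hyperplane, and \eqref{EQ:main} has a smooth solution, unique up to a constant.
\end{theoremIntro}

\begin{theoremIntro}\label{THEI:3}
Let $(\bH^c)_{c_0\leq c\leq c_1}$ be families that together form a smooth hypersurface of $\End_S(TX)\times[c_0,c_1]$, transverse to the fibres over $X\times[c_0,c_1]$. Suppose that they are almost spectral with a common constant and that $(H_x^c)^-$ is non-decreasing in $c$. Suppose also that $\bH^{c_1}$ has a $\cC$-sub-solution $\underline u$ with
$$
\forall x\in X,\quad\nabla^2\underline u(x)\in(H_x^{c_0})^+\cap(H_x^{c_1})^- .
$$
Then there are $c\in[c_0,c_1]$ and a smooth $u$ with $\nabla^2u(x)\in H_x^c$ for all $x$. The function $u$ is unique up to a constant, and $c$ is unique if the $\bH^c$ are pairwise disjoint.
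\end{theoremIntro}

One point of the hypothesis needs care. As printed, \cite[Definition 2.15]{D} leaves the second derivatives of a background tensor uncontrolled, and with that definition Theorem \ref{THEI:1} is false (Example \ref{EX}). The proof in \cite{D} omits the corresponding terms. Definition \ref{DEF:as} therefore asks for a weak form of the second-order inequality which that proof actually uses, and its other conditions are weaker than the printed ones. The precise comparison is in Sub-section \ref{SEC:as}. We make no claim about Theorem \ref{THEI:3} under the uncorrected definition. Theorem \ref{THEI:2} is not affected.

\section{Convex geometry}

\subsection{The function \texorpdfstring{$F$}{F}}

\begin{lemma}\label{LEM:F}
For a family $\bH$ there is a unique function $F:\End_S(TX)\to\R$ such that $A-F(x,A)\Id\in H_x$. It is smooth and concave in $A$, the gradient $\nabla_AF$ is positive definite, and $F(x,A+t\Id)=F(x,A)+t$. In the setting of Theorem \ref{THEI:3}, the functions $F^c$ are jointly smooth in $(c,x,A)$.
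\end{lemma}

\begin{proof}
Let $\pi:H_x\to\Id^\perp$ be the orthogonal projection. As $\scal{\nu}{\Id}=\tr\nu\geq|\nu|=1$, the differential $d\pi$ shrinks lengths by a factor at most $\sqrt n$. Since $H_x$ is closed, it is therefore complete for the flat metric pulled back by $\pi$. A local isometry from a complete connected manifold is a covering, so $\pi$ is a diffeomorphism. Thus $H_x$ is the graph of a function on $\Id^\perp$, and this function is convex by the sign of the second fundamental form.

This gives the existence, uniqueness and concavity of $F$, and $\nabla_AF=\nu/\tr\nu$, with $\nu$ taken at $A-F(x,A)\Id$. Joint smoothness follows from the implicit function theorem, because $\Id$ is transverse to the hypersurface.
\end{proof}

We set $H_x^\pm=\{A\mid\pm F(x,A)\geq0\}$.

\subsection{Guan's inequality}

We only use sub-solutions through the condition
\begin{equation}\label{EQ:S}
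F(x,Rvv^\top)\geq\delta\quad\text{for all $x\in X$ and all unit vectors $v\in T_xX$}.
\end{equation}

\begin{lemma}\label{LEM:sub}
Condition \eqref{EQ:deltaR} implies \eqref{EQ:S}. If $0$ is a $\cC$-sub-solution, then \eqref{EQ:S} holds for some $\delta,R>0$.
\end{lemma}

\begin{proof}
Fix $x$, $A_0$ and $r>0$, and suppose that $|A|\leq r$ whenever $A>0$ and $A_0+A\in H_x$. If $A>0$ and $|A|>r$, then $F(x,A_0+A)>0$. Indeed, otherwise $A-F(x,A_0+A)\Id\geq A$ would contradict the supposition. Taking $A=rvv^\top+t\Id$ and $t\to0^+$, we get $F(x,A_0+rvv^\top)\geq0$.

The choice $A_0=-\delta\Id$ proves the first claim. The choice $A_0=0$ and the strict monotonicity of $F$ show that the open sets $\{(x,v)\mid F(x,tvv^\top)>0\}$, which increase with $t$, cover the unit sphere bundle. Compactness gives the second claim.
\end{proof}

Under \eqref{EQ:S}, the convex set $H_x^+$ contains $Rvv^\top-\delta\Id$. Hence, if $a>0$ is normal to $H_x$ at $A$,
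\begin{equation}\label{EQ:Guan}
-\scal{a}{A}\geq\delta\tr a-R\,a(v,v)\quad\text{for every unit vector }v.
\end{equation}
This is an additive form of the dichotomy in \cite[Theorem 2.18]{Guan} and \cite[Proposition 6]{Sz}. A similar form appears in \cite{Qiao}.

\subsection{Assumption on \texorpdfstring{$\bH$}{H}}\label{SEC:as}

Call $f$ \textit{admissible} if it is a smooth, symmetric, concave function with positive partial derivatives $f_i$, defined on a symmetric open convex cone containing $(0,\infty)^n$. We use the following standard facts about $\Phi=f\circ\lambda$, where $\lambda$ is the eigenvalue map \cite{Ball,CNS}. The function $\Phi$ is smooth, concave and invariant under orthogonal conjugation. If $S$ is diagonal with entries $\mu_1\geq\dots\geq\mu_n$, then $\nabla\Phi(S)$ is diagonal with entries $f_1(\mu)\leq\dots\leq f_n(\mu)$.

Derivatives on $\End_S(TX)$ are covariant. Thus, for a function $\Psi$, the number $d^2\Psi(\hat x,\hat A)$ at $(x_0,A_0)$ is the second derivative of $t\mapsto\Psi(\exp_{x_0}(t\hat x),A_0+t\hat A)$ at $0$, the fibres being identified by parallel transport.

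\begin{definition}\label{DEF:as}
The family $\bH$ is \textit{almost spectral} with constant $M\geq1$ if, near each $(x_0,A_0)\in\bH$ with $|A_0|\geq M$, it is the zero set of a function
$$
\Psi(x,A)=\Phi(A+B(x))+G(x,A),\qquad\Phi=f\circ\lambda,
$$
with $f$ admissible and $B,G$ smooth germs, which has the properties below. The data $f,B,G$ may depend on $(x_0,A_0)$. At this point, put
$$
S=A_0+B(x_0),\qquad P=\nabla\Phi(S),\qquad q(T)=-d^2\Phi(S)(T,T),\qquad a=\nabla_A\Psi=P+\nabla_AG,
$$
and multiply $f$ and $G$ by the positive constant that makes $\tr P=1$. We require:
\begin{enumerate}
\item $\lim_{t\to+\infty}f(t\lambda(S))>f(\lambda(S))$.
\item $|B|,|\nabla B|,|\nabla_xG|\leq M$, \ $|a-P|\leq M/|A_0|$ \ and \ $P\leq Ma$.
\item For each $(\hat x,\hat A)$ tangent to $\bH$ with $|\hat x|=1$, there is a symmetric $\beta$ with $|\beta|\leq M$ and
$$
d^2\Psi(\hat x,\hat A)\leq M|A_0|-\tfrac12q(\hat A+\beta).
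$$
\end{enumerate}
\end{definition}

In particular, $a$ is a positive definite normal to $H_{x_0}$, and $1/M\leq\tr a\leq1+\sqrt n$.

\begin{lemma}\label{LEM:translation}
If $\bH$ is almost spectral with constant $M$ and $\chi$ is a smooth section of $\End_S(TX)$, then $\bH-\chi$ is almost spectral with a constant depending only on $n$, $M$ and a bound for $\norme{\chi}_{\cC^2}$.
\end{lemma}

\begin{proof}
Use the defining function $\Psi(x,A+\chi(x))$. At corresponding points, $S,P,q,a$ are unchanged, $B$ becomes $B+\chi$, and $\nabla_xG$ gains the term $\scal{a-P}{\nabla\chi}$. The new second derivative is $d^2\Psi(\hat x,\hat A+\nabla_{\hat x}\chi)+\scal{a}{\nabla^2_{\hat x,\hat x}\chi}$, so we replace $\beta$ by $\beta+\nabla_{\hat x}\chi$. Finally, $|A_0|$ and $|A_0+\chi|$ are comparable when $|A_0|$ is large.
\end{proof}

\begin{lemma}\label{LEM:rotation}
For every symmetric $T$ and every skew-symmetric $J$,
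$$
\tfrac12q(T)\geq\scal{P}{[J,T]}-\tfrac12\scal{P}{[J,[J,S]]}.
$$
\end{lemma}

\begin{proof}
The curve $S_t=e^{tJ}\big(S+t(T-[J,S])\big)e^{-tJ}$ has $\dot S_0=T$ and $\ddot S_0=2[J,T]-[J,[J,S]]$. By invariance, $\Phi(S_t)=\Phi(S+t(T-[J,S]))$, which is concave in $t$. Hence $-q(T)+\scal{P}{\ddot S_0}\leq0$.
\end{proof}

The rest of this sub-section compares Definition \ref{DEF:as} with \cite[Definition 2.15]{D} and is not used in the proofs.

\begin{remark}
The definition in \cite{D} has constants $M_1,\dots,M_9$. With $M=\max(1,M_1,\dots,M_9)$, its points 1 to 5 imply our points 1 and 2. They also include an inequality $a\leq(1+M_7)P$ and a condition on $f(t\lambda(S))$ as $t\to0$, both of which we discard. Its last two points are $M_7+M_9\leq1$ and, for $(\hat x,\hat A)$ tangent to $\bH$,
\begin{equation}\label{EQ:printed}
d^2G(\hat x,\hat A)\leq M_8|A_0||\hat x|^2+\tfrac{M_9}2q(\hat A).
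\end{equation}
The chain rule gives
$$
d^2\Psi(\hat x,\hat A)=-q(\hat A+\nabla_{\hat x}B)+\scal{P}{\nabla^2_{\hat x,\hat x}B}+d^2G(\hat x,\hat A).
$$
Inequality \eqref{EQ:printed} enters the estimates of \cite{D} only in Step 6 of the proof of Lemma 2.16, where both derivatives of $B$ are left out of this formula. The inequality used from there on is
$$
d^2\Psi(\hat x,\hat A)\leq M_8|A_0||\hat x|^2-\left(1-\tfrac{M_9}2\right)q(\hat A),
$$
which implies our point 3 with $\beta=0$. So Definition \ref{DEF:as} covers every family for which that step is valid. With $\beta=\nabla_{\hat x}B$, it also covers the other natural correction, which is to bound $\nabla^2B$ and to write $q(\hat A+\nabla_{\hat x}B)$ in \eqref{EQ:printed}.
\end{remark}

\begin{example}\label{EX}
Some correction is unavoidable. On the flat torus $\R^2/\mathbb Z^2$, fix a smooth function $\theta(x_1)$ that vanishes on an interval and satisfies $\int\theta^2=1$. Fix a periodic $u_0(x_1)$ with $u_0''=\theta^2-1$, and a bump function $\kappa(x_1)\geq0$ with maximum $1$, supported in that interval. Given $\Lambda>0$, choose $\sigma\in\cC_c^\infty(\R)$ with $\sigma''\geq-\frac12$ and $\sigma''(0)=\Lambda$. For small $\tau>0$, let $\varphi(x_2)=\tau^2\sigma(x_2/\tau)$, extended periodically, and set
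$$
u=u_0+\kappa\varphi,\qquad b=-\kappa''\varphi+\frac{\tau^2+(\kappa'\varphi')^2}{1+\kappa\varphi''},\qquad B=\mathrm{diag}(1+b,1).
$$
Since $\theta\kappa=0$, the function $u$ solves \eqref{EQ:main} for
$$
H_x=\{A\mid A+B(x)>0,\ \det(A+B(x))=\theta^2+\tau^2\}.
$$
For fixed $\Lambda$ we have $\norme{b}_{\cC^1}=O(\tau)$, so we may choose $\tau\leq1$ with $\norme{b}_{\cC^1}\leq\frac14$.

Take $f=\sqrt{\lambda_1\lambda_2}$ and $G=-\sqrt{\theta^2+\tau^2}$. Then $f_1+f_2\geq1$, $\nabla_AG=0$, $|G'|\leq|\theta'|$ and $G''\leq|\theta''|$. Hence all the conditions printed in \cite{D} hold with constants independent of $\Lambda$. So does \eqref{EQ:deltaR}, with $\delta=\frac12$ and $R=4(1+\max\theta^2)$, and the fixed hyperplanes $\{\tr A=-3\}$ lie in $H_x^-$ and can serve as $\bH_0$. Yet $\partial_2^2u$ takes the value $\Lambda$, which is arbitrary.
\end{example}

\section{\textit{A priori} estimates}

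In this section $\bH$ is almost spectral with constant $M$, and $u$ is a smooth solution of \eqref{EQ:main} with $\max_Xu=0$. We write $A=\nabla^2u$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. At a point where $|A|\geq M$ we use the notation of Definition \ref{DEF:as}, together with
$$
L=\textstyle\sum_{i,j}a^{ij}\nabla^2_{i,j},\qquad E=\tr(aA^2).
$$
We recall that, by the Ricci identities, $\nabla A$ is a totally symmetric tensor up to $O(|\nabla u|)$, and $(\nabla^2_{y,y}A)(z,z)=(\nabla^2_{z,z}A)(y,y)+O(|A|+|\nabla u|)$ for unit vectors $y,z$.

\subsection{\texorpdfstring{$\cC^0$ and $\cC^1$}{C0 and C1} estimates}

Here $C$ denotes constants depending only on $X$, $g$ and $M$.

\begin{lemma}\label{LEM:pointwise}
At a point where $|A|\geq M$,
\begin{gather}
Lu\geq-C,\qquad-\lambda_n\leq C(1+\sqrt E),\qquad|A|\leq C(1+\lambda_1^+),\label{EQ:first}\\
L\left(\tfrac12|\nabla u|^2\right)\geq E-C(1+|\nabla u|^2).\label{EQ:Bochner}
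\end{gather}
\end{lemma}

\begin{proof}
Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues of $S$, so that $|\mu_i-\lambda_i|\leq M$. Point 1 and the concavity of $t\mapsto f(t\mu)$ give $\scal{P}{S}=\sum f_i\mu_i\geq0$. Hence
$$
Lu=\scal{P}{S}-\scal{P}{B}+\scal{a-P}{A}\geq-2M.
$$
As $\sum f_i=1$ and $f_n\geq1/n$, we also get $-\mu_n\leq n\mu_1^+$ and
$$
\mu_n^2/n\leq\tr(PS^2)\leq2\tr(PA^2)+2\tr(PB^2)\leq2ME+2M^2.
$$
This proves \eqref{EQ:first}. Differentiating $\Psi(x,A(x))=0$ gives $|\scal{a}{\nabla_yA}|\leq2M|y|$. Now \eqref{EQ:Bochner} follows from $L(\frac12|\nabla u|^2)=E+\scal{a}{\nabla_{\nabla u}A}+O(|\nabla u|^2)$.
\end{proof}

\begin{proposition}[$\cC^0$ and $\cC^1$ estimates]\label{PRO:C1}
We have $|\nabla\log(1-u)|\leq C$, and therefore $\norme{u}_{\cC^1}\leq C$.
\end{proposition}

\begin{proof}
Let $Q$ be the maximum of $|\nabla u|/(1-u)$, attained at $x_0$. We may assume $Q^2\geq M$. The function $Z=\frac12|\nabla u|^2-\frac12Q^2(1-u)^2$ has a maximum at $x_0$, where we now work. Put
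$$
e=\nabla u/|\nabla u|,\qquad m=Q^2(1-u)=Q|\nabla u|\geq Q^2 .
$$
The equation $\nabla Z=0$ says that $Ae=-me$. Thus $|A|\geq M$, and Lemma \ref{LEM:pointwise} applies. The inequality $LZ\leq0$ reads $L(\frac12|\nabla u|^2)-m^2a(e,e)+mLu\leq0$, so
\begin{equation}\label{EQ:Yau}
E-m^2a(e,e)\leq C(1+|\nabla u|^2+m)\leq Cm^2/Q^2 .
\end{equation}
The left-hand side equals $\tr(aA'^2)$ for $A'=A+mee^\top$. By the Cauchy--Schwarz inequality,
$$
m\,a(e,e)=\scal{a}{A'}-Lu\leq\sqrt{\tr a}\,\sqrt{\tr(aA'^2)}+C\leq Cm/Q .
$$
Inserting this in \eqref{EQ:Yau} gives $E\leq Cm^2/Q$. By \eqref{EQ:first},
$$
m\leq-\lambda_n\leq C+Cm/\sqrt Q,
$$
and since $m\geq Q^2$, this bounds $Q$. Integrating along geodesics from a point where $u=0$ bounds $1-u$, and then $|\nabla u|\leq Q(1-u)$ is bounded too.
\end{proof}

\subsection{\texorpdfstring{$\cC^2$}{C2} estimates}

With Lemma \ref{LEM:sub} and Proposition \ref{PRO:C1}, the next result proves Theorem \ref{THEI:1}.

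\begin{theorem}[$\cC^2$ estimates]\label{THE:C2}
If \eqref{EQ:S} holds, then $|\nabla^2u|\leq C(X,g,\delta,R,M)$.
\end{theorem}

\begin{proof}
Let $0<\varepsilon\leq1\leq N$ be constants, to be fixed at the end, and let
$$
\eta=\tfrac\varepsilon2|\nabla u|^2-Nu .
$$
Constants $C$ depend only on $X,g,\delta,R,M$, and constants $C_N$ may also depend on $N$. Let $x_0$ be a maximum point of $\lambda_1\exp(\eta)$ and let $\ell=\lambda_1(x_0)$. By Proposition \ref{PRO:C1} and \eqref{EQ:first}, it suffices to bound $\ell$ from above, so assume $\ell\geq M$.

We work at $x_0$, where $\ell\leq|A|\leq C\ell$. Let $v$ be a unit vector with $Av=\ell v$, and put
$$
\rho=(1+\sqrt E)/\ell\leq C,\qquad\xi=N\big(\nabla u-\scal{\nabla u}{v}v\big).
$$
Thus $\xi\perp v$ and $|\xi|\leq CN$. For every vector $y$ we have $a(Ay,Ay)\leq E|y|^2$. Since $P\leq Ma$, it follows that
\begin{equation}\label{EQ:small}
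P(Ay,Ay)\leq ME|y|^2,\qquad P(v,v)\leq Ma(v,v)\leq ME/\ell^2\leq C\rho .
\end{equation}

\medskip
\noindent\textbf{Step 1:} The maximum principle.

The tensor $W=\ell\exp(\eta(x_0)-\eta)\,\Id-A$ is non-negative on $X$, and $Wv=0$ at $x_0$. Let $p=\frac12a^{-1}Pv$, and extend $v$ to a vector field $V$ with $\nabla_yV=\scal{y}{p}\xi$ at $x_0$. The function $W(V,V)$ has a minimum at $x_0$, so
\begin{gather}
(\nabla_yA)(v,v)=-\ell\scal{\nabla\eta}{y}\quad\text{for all }y,\label{EQ:critical}\\
0\leq(LW)(v,v)+4(\nabla_{ap}W)(v,\xi)+2a(p,p)W(\xi,\xi).\notag
\end{gather}
As $\xi\perp v$, the middle term equals $-2(\nabla_{Pv}A)(v,\xi)$. Also $2a(p,p)=P(v,p)\leq\sqrt{P(v,v)\,Ma(p,p)}$, so $a(p,p)\leq C\rho$ by \eqref{EQ:small}. Since $W(\xi,\xi)\leq C_N\ell$, we obtain
\begin{equation}\label{EQ:upper}
(LA)(v,v)\leq\ell\big(a(\nabla\eta,\nabla\eta)-L\eta\big)-2(\nabla_{Pv}A)(v,\xi)+C_N\ell\rho .
\end{equation}

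\medskip
\noindent\textbf{Step 2:} Differentiating the equation twice.

Along the geodesic with velocity $v$, the identity $\Psi(x,A(x))=0$ gives $\scal{a}{\nabla^2_{v,v}A}=-d^2\Psi(v,\nabla_vA)$. Apply point 3 of Definition \ref{DEF:as} to the tangent vector $(v,\nabla_vA)$ and commute derivatives. With $T=\nabla_vA+\beta$, we get
\begin{equation}\label{EQ:twice}
(LA)(v,v)\geq\tfrac12q(T)-C\ell .
\end{equation}
Moreover $T(y,z)=(\nabla_yA)(v,z)+O(|y||z|)$, so by \eqref{EQ:critical},
\begin{equation}\label{EQ:T}
Tv=-\ell\nabla\eta+O(1),\qquad T(Pv,\xi)=(\nabla_{Pv}A)(v,\xi)+O(N).
\end{equation}

\medskip
\noindent\textbf{Step 3:} The rotation.

Take $J=\xi v^\top-v\xi^\top$. For every symmetric $Y$,
\begin{equation}\label{EQ:bracket}
\scal{P}{[J,Y]}=2P(Yv,\xi)-2Y(Pv,\xi).
\end{equation}
We have $[J,A]=wv^\top+vw^\top$, where $w=\ell\xi-A\xi$ satisfies $w\perp v$ and $\scal{w}{\xi}\geq0$. By \eqref{EQ:bracket} and \eqref{EQ:small},
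$$
\tfrac12\scal{P}{[J,[J,A]]}=P(w,\xi)-\scal{w}{\xi}P(v,v)\leq\ell P(\xi,\xi)+\sqrt{ME}\,|\xi|^2 .
$$
Replacing $A$ by $S=A+B$ changes the left-hand side by at most $C_N$. Hence Lemma \ref{LEM:rotation}, \eqref{EQ:bracket} with $Y=T$, and \eqref{EQ:T} give
\begin{equation}\label{EQ:lower}
\tfrac12q(T)\geq-\ell P(2\nabla\eta+\xi,\xi)-2(\nabla_{Pv}A)(v,\xi)-C_N\ell\rho .
\end{equation}

\medskip
\noindent\textbf{Step 4:} Conclusion.

The third derivatives cancel when we combine \eqref{EQ:upper}, \eqref{EQ:twice} and \eqref{EQ:lower}, leaving
$$
L\eta\leq a(\nabla\eta,\nabla\eta)+P(2\nabla\eta+\xi,\xi)+C+C_N\rho .
$$
Since $|a-P|\leq M/\ell$ and $|\nabla\eta|\leq C(\varepsilon\ell+N)$, replacing $P$ by $a$ costs at most $C\varepsilon N+C_N\rho$. The first two terms then form the square $a(\zeta,\zeta)$, where
$$
\zeta=\nabla\eta+\xi=\varepsilon A\nabla u-N\scal{\nabla u}{v}v .
$$
By \eqref{EQ:small} and the line before it, $a(\zeta,\zeta)\leq C\varepsilon^2E+C_N\rho$. Thus
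$$
L\eta\leq C(\varepsilon^2E+\varepsilon N+1)+C_N\rho .
$$
On the other hand, \eqref{EQ:Bochner}, \eqref{EQ:Guan} and \eqref{EQ:small} give
$$
L\eta\geq\varepsilon E-C-NLu\geq\varepsilon E+N\delta/M-C-C_N\rho .
$$
So there is a constant $C_0$, independent of $\varepsilon$ and $N$, with
$$
(1-C_0\varepsilon)\,\varepsilon E+(\delta/M-C_0\varepsilon)N\leq C_0+C_N\rho .
$$
Fix $\varepsilon$ with $C_0\varepsilon\leq\frac12\min(1,\delta/M)$, and $N$ with $N\delta/(2M)\geq C_0+1$. Then $1+\frac\varepsilon2E\leq C_N(1+\sqrt E)/\ell$, which gives $\ell\leq C_N(1+\varepsilon^{-1/2})$.
\end{proof}

\subsection{\texorpdfstring{$\cC^{2,\alpha}$}{C2a} estimates}\label{SEC:EK}

We use the Evans--Krylov theorem in the following form \cite[Theorem 17.14]{GT}. Let $u\in\cC^4$ solve $\mathcal G(x,Du,D^2u)=0$ on a Euclidean ball, where $\mathcal G$ is smooth, concave in its last variable and uniformly elliptic along $u$. Then, for some $\alpha>0$, $u$ is bounded in $\cC^{2,\alpha}$ on smaller balls. The exponent and the bound depend only on the radii, $n$, $\norme{u}_{\cC^2}$, the ellipticity constants, and bounds for the first two derivatives of $\mathcal G$.

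By Lemma \ref{LEM:F}, the functions $F^c$ of Theorem \ref{THEI:3} are concave in $A$, and on each compact set of triples $(c,x,A)$ they are uniformly elliptic with bounded derivatives. Consider any set of smooth solutions of $F^c(x,\nabla^2u)=h$ in which $u$ is bounded in $\cC^2$ and $h$ is bounded in every $\cC^k$. The theorem above, applied in charts, and the Schauder estimates then bound $u$ in every $\cC^k$.

\section{Existence and uniqueness of solutions}

Let $a$ be a smooth positive definite section of $\End_S(TX)$ and let $0<\alpha<1$. By Schauder theory, $w\mapsto\scal{a}{\nabla^2w}$ is Fredholm of index $0$ from $\cC^{2,\alpha}$ to $\cC^{0,\alpha}$. By the maximum principle, its kernel consists of the constants and its image does not contain $1$. Therefore
\begin{equation}\label{EQ:iso}
\Big\{w\in\cC^{2,\alpha}\ \Big|\ \int_Xw\,\Vol_g=0\Big\}\times\R\longrightarrow\cC^{0,\alpha},\qquad(w,k)\longmapsto\scal{a}{\nabla^2w}-k
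\end{equation}
is an isomorphism.

\subsection{Uniqueness}

Let $F_1\geq F_2$ be the functions of two families, and suppose that $F_i(x,\nabla^2u_i)=0$ for $i=1,2$. By concavity,
$$
0\leq F_1(x,\nabla^2u_2)\leq\scal{\nabla_AF_1(x,\nabla^2u_1)}{\nabla^2(u_2-u_1)},
$$
so $u_2-u_1$ is constant by the strong maximum principle. In particular, the two families meet. In Theorem \ref{THEI:3}, the monotonicity of $(H_x^c)^-$ means that $F^c$ is non-increasing in $c$. This proves all the uniqueness claims of Theorems \ref{THEI:2} and \ref{THEI:3}.

\subsection{Proof of Theorem \ref{THEI:2}}

The hypothesis says that $\int_XF(x,\nabla^2u)\,\Vol_g=0$ for every smooth $u$. For smooth $u$ and $w$, the continuous function
$$
F\big(x,\tfrac12\nabla^2(u+w)\big)-\tfrac12F(x,\nabla^2u)-\tfrac12F(x,\nabla^2w)
$$
thus has integral zero. It is non-negative by concavity, so it vanishes. Every symmetric endomorphism of $T_xX$ is the Hessian at $x$ of a smooth function, hence $F(x,\cdot)$ is affine:
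$$
F(x,A)=\scal{a(x)}{A}+F(x,0),\qquad a>0 .
$$
By \eqref{EQ:iso} and elliptic regularity, there are a smooth $u$ and a constant $k$ with $F(x,\nabla^2u)=k$. Integrating gives $k=0$. \qed

\subsection{Proof of Theorem \ref{THEI:3}}

By Lemma \ref{LEM:translation} we may assume $\underline u=0$, so that $F^{c_0}(\cdot,0)\geq0\geq F^{c_1}(\cdot,0)$. By Lemma \ref{LEM:sub}, $F^{c_1}$ satisfies \eqref{EQ:S} for some $\delta,R$. We join the two continuity paths of \cite{D} into one. For $s\in[-1,c_1-c_0]$, put
$$
c(s)=c_1-\max(s,0),\qquad h_s=\max(-s,0)\,F^{c_1}(\cdot,0)\leq0,
$$
and consider the equation, with unknowns $u$ and $K\in\R$,
$$
(E_s):\quad F^{c(s)}(x,\nabla^2u)=h_s(x)+K .
$$
Evaluating at a minimum and at a maximum of $u$ shows that
$$
\min_X\big(F^{c(s)}(\cdot,0)-h_s\big)\leq K\leq\max_X\big(F^{c(s)}(\cdot,0)-h_s\big).
$$
So $K$ is uniformly bounded, $K\leq0$ if $s\leq0$, and $K\geq0$ if $s=c_1-c_0$.

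Let $\Sigma$ be the set of triples $(s,u,K)$ solving $(E_s)$ with $u$ smooth, $\max_Xu=0$ and $K\leq0$. It contains $(-1,0,0)$. For a triple in $\Sigma$, $u$ solves \eqref{EQ:main} for the family $\bH^{c(s)}+(h_s+K)\Id$. By Lemma \ref{LEM:translation}, these families are almost spectral with a common constant. Their functions $F^{c(s)}-h_s-K\geq F^{c_1}$ satisfy \eqref{EQ:S} with the same $\delta,R$. By Proposition \ref{PRO:C1}, Theorem \ref{THE:C2} and Sub-section \ref{SEC:EK}, the set $\Sigma$ is therefore compact in the $\cC^\infty$ topology.

Choose $(s,u,K)\in\Sigma$ with $s$ maximal. By \eqref{EQ:iso}, the implicit function theorem and elliptic regularity, $(E_{s'})$ has a smooth solution $(u',K')$ for all $s'$ close to $s$, and $K'\to K$ as $s'\to s$. If $s<0$, then $K'\leq0$ for $s'$ slightly larger than $s$, which contradicts maximality. Hence $s\geq0$ and $h_s=0$. If $K<0$, then $s<c_1-c_0$, and again $K'\leq0$ for $s'$ slightly larger than $s$. Hence $K=0$, that is, $\nabla^2u(x)\in H_x^{c(s)}$ for all $x$. \qed

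\end{document}
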